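\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bs}{\backslash}
\newcommand{\f}{\mathbf{f}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Motivic periods of metaplectic cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
T. Shintani showed that Fourier coefficients of elliptic modular forms of half-integral weight are periods of a motive. We prove a theorem of this kind in every degree $n$. It concerns theta lifts to the metaplectic group in any discrete series, under a parity condition on the infinitesimal character. Their Fourier coefficients, averaged over spinor genera, vanish outside one signature and span a finite-dimensional space over $\Qb$. For the $n$ discrete series whose parameter has one negative entry, they are periods over Lagrangian cycles on an orthogonal Shimura variety. For forms of general type, their $n\times n$ determinants are algebraic multiples of Deligne's period of the motive of rank $2n$. In the second half we show that these periods are non-zero for infinitely many forms of each sufficiently regular weight, and that their non-vanishing forces that of a central $L$-value.
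\end{abstract}

\maketitle

\section{Introduction}

The critical values of the standard $L$-function of a holomorphic Siegel eigenform of degree $n$ and large half-integral weight are algebraic multiples of a power of $\pi$ times a Petersson norm. This is due to Shimura \cite{Shimura}, and Bouganis \cite{Bouganis} and Mercuri \cite{Mercuri} made the field of rationality precise. Deligne's conjecture \cite{Deligne} asks for more: the period should be an $n\times n$ determinant of integrals attached to a motive of rank $2n$. Mercuri points to the absence of this motivic side. The theta correspondence now places such a motive, in many cases, in the middle cohomology of an orthogonal Shimura variety of dimension $2n-1$. That is a statement about Hecke eigenvalues. Our aim is to find the \emph{periods} of the motive in metaplectic forms.

For $n=1$ this was done by Shintani \cite{Shintani}, whose Fourier coefficients are integrals over geodesics on a modular curve. Kudla and Millson \cite{KM} and Funke and Millson \cite{FM} generalised his lift to holomorphic Siegel forms. On a Shimura variety their cycles are algebraic and have even real dimension, so they do not meet a motive that lies in odd degree. We use instead cycles that are products of two real hyperbolic manifolds, of dimensions $n-1$ and $n$. They are Lagrangian, and they are indexed by symmetric matrices of signature $(n-1,1)$. The price is that for $n>1$ the metaplectic forms are not holomorphic.

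The first half of the paper, Sections \ref{forms}--\ref{algebraicity}, proves the following. Let $f$ be a theta lift from an orthogonal group in $2n+1$ variables, lying in a discrete series whose parameter has $a$ negative entries. Assume the parity condition \eqref{parity} below, which holds for the infinitesimal character of every scalar weight $k\geq n+\frac12$. Average the $T$th Fourier coefficient of $f$ over $\SO(T)$ against a character $\chi$ of finite order. The average vanishes unless $T$ has signature $(n-a,a)$. In that case it is a fixed archimedean function times the number
\begin{equation}\label{intro}
 c_f(T,\chi)=\int_{\gamma(T,\chi)}\omega ,
\end{equation}
where $\omega$ is a harmonic form of middle degree and $\gamma(T,\chi)$ is an explicit cycle with algebraic coefficients. The cycle is the same for all $\binom na$ discrete series with the given $a$. It follows that the numbers $c_f(T,\chi)$ span a finite-dimensional $\Qb$-space, of dimension at most $\binom na$ for forms of general type. For $a=0$ this is the usual algebraicity of Fourier coefficients. For $a=1$ the $n$ discrete series correspond to the $n$ Hodge lines in the upper half of the motive, and \eqref{intro} gives periods of each of them. These results are Theorems \ref{expression} and \ref{main}.

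The second half, Sections \ref{nonvanishing} and \ref{values}, deals with non-vanishing and with $L$-values. The periods \eqref{intro} are non-zero for infinitely many forms in each sufficiently regular discrete series (Theorem \ref{existence}). A class detected by a Lagrangian cycle has a quadratic twist with non-zero central value (Theorem \ref{central}). Every $n\times n$ determinant of coefficients with $a=1$ is an algebraic multiple of Deligne's period (Theorem \ref{deligne}).

This falls short of Deligne's conjecture. We do not prove that one of these determinants is non-zero, and we do not compare them with the Petersson norm.

The unfolding in Section \ref{integral} is the standard one for theta lifts. What turns it into a statement about cycles is a multiplicity one result at the real places, which rests on the work of Flensted-Jensen \cite{FJ} and Oshima and Matsuki \cite{OM}. The link between their discrete series and totally geodesic cycles is due to Tong and Wang \cite{TW}. Two special cases of related phenomena should be mentioned. Choie and Kohnen \cite{CK} proved a finite-dimensionality theorem for special values of Koecher--Maass series of holomorphic forms. Bruinier, Li and M\"oller \cite{BLM} recently described, by cycle integrals, the Fourier expansions of Siegel Maass forms of degree two lifted from Shimura curves.

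\section{Metaplectic forms and theta lifts}\label{forms}

Let $F$ be a totally real field, possibly $\mathbb Q$, with adele ring $\A=F_\infty\times\A_\f$. Let $\psi$ be the standard character of $F\bs\A$, equal to $e^{2\pi ix}$ at each real place. For a group $H$ over $F$ put $[H]=H(F)\bs H(\A)$. Write $Mp_n(\A)$ for the metaplectic cover of the symplectic group of degree $n$. Write $n(b)$ and $m(k)$ for the usual unipotent and Levi elements of its Siegel parabolic. We need $m(k)$ only for $k$ in $SL_n(\A)$ or in the identity component $GL_n(F_\infty)^+$, over which the cover splits canonically.

Let $T\in\operatorname{Sym}_n(F)$ be non-singular and let $\chi$ be a character of $\SO(T)(\A)$ of finite order, trivial on $\SO(T)(F)$. For an automorphic form $f$ on $Mp_n(\A)$ define, when it converges,
\begin{equation}\label{average}
 f_{T,\chi}(g')=\int_{[\SO(T)]}\chi(k)\int_{[\operatorname{Sym}_n]}f(n(b)m(k)g')\,\psi(-\tr Tb)\,db\,dk .
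\end{equation}
For holomorphic $f$ and trivial $\chi$ this is the weighted sum of the Fourier coefficients over a genus. The characters that factor through the spinor norm separate the spinor genera.

The measure $dk$ is chosen as follows. At the real places, fix one Haar measure for each signature and transport it to $\SO(T)$ by a real equivalence. At the finite places, fix a compact open subgroup $U'\leq GL_n(\A_\f)$, independent of $T$, and give volume $1$ to $U'\cap\SO(T)(\A_\f)$.

Let $V$ be a quadratic space of dimension $2n+1$ over $F$, of signature $(2n+1-2a_v,\,2a_v)$ at the real place $v$, and put $G=\SO(V)$. For $x\in V^n$ let $Q(x)=\frac12((x_i,x_j))$. The Weil representation $r$ of $Mp_n(\A)$ on $\mathcal S(V(\A)^n)$ satisfies
\[
 r(n(b))\phi(x)=\psi(\tr bQ(x))\phi(x),\qquad r(m(k))\phi(x)=|\det k|^{n+\frac12}\phi(xk).
\]
The theta lift of a cusp form $\varphi$ on $G$ is
\[
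 \theta(\phi,\varphi)(g')=\int_{[G]}\sum_{x\in V^n}(r(g')\phi)(g^{-1}x)\,\varphi(g)\,dg .
\]

Throughout, $\pi=\pi_\infty\otimes\pi_\f$ is a cuspidal representation of $G(\A)$ with $\pi_\infty$ in the discrete series. Let $E=\bigotimes_vE_v$ be the algebraic representation with the same infinitesimal character, and let $\mu_v$ be the highest weight of $E_v$. We always assume that
\begin{equation}\label{parity}
 \mu_{v,1}\equiv\mu_{v,2}\equiv\dots\equiv\mu_{v,n}\pmod 2\quad\text{for every real place }v.
\end{equation}
A holomorphic form of scalar weight $k$ has the infinitesimal character for which every $\mu_{v,i}$ equals $k-n-\frac12$. The representation $E$ is defined over $\Qb$, and we fix an invariant symmetric form $(\ ,\ )$ on it, also defined over $\Qb$.

\begin{theorem}[Gan--Qiu--Takeda \cite{GQT}, Yamana \cite{Yamana}]\label{rallis}
Suppose that the completed standard $L$-function $L(s,\pi)$ is entire. Then the lifts $\theta(\phi,\varphi)$, for $\varphi\in\pi$, are cusp forms. They are not all zero if and only if $L(\frac12,\pi)\neq0$.
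\end{theorem}

The same results, with the two groups exchanged, describe the forms that we cover. A cuspidal representation of $Mp_n(\A)$ in the discrete series is such a lift whenever its $L$-function is entire and non-zero at the centre. By \cite{AB}, the $\binom n{a_v}$ discrete series of $G(F_v)$ with a given infinitesimal character lift to those of $Mp_n(\mathbb R)$ whose Harish-Chandra parameter has $a_v$ negative entries. Of these facts only Theorem \ref{rallis} enters a proof, and only in Section \ref{values}.

\section{Invariant forms on discrete series}\label{local}

In this section we work at one real place and drop it from the notation. Thus $G=\SO(2n+1-2a,2a)$ and $\pi$ is a discrete series representation of $G$. A superscript $0$ denotes an identity component.

Let $W\subseteq V$ be a non-degenerate subspace of dimension $n$, and put $H=\SO(W)\times\SO(W^\perp)$. Let $\iota$ be conjugation by the isometry that is $-1$ on $W$ and $1$ on $W^\perp$. Choose an $\iota$-stable maximal compact subgroup $K$, with complexified Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$. The symmetric space $H^0\bs G^0$ has rank $n$, which is also the rank of $G$.

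If $a>0$, the restriction of $\pi$ to $G^0$ is a sum of two discrete series, interchanged by any element outside $G^0$. Fix one of them and call it $\pi^+$. If $a=0$ put $\pi^+=\pi$. Linear forms on these representations are always continuous forms on the smooth vectors.

\begin{lemma}\label{square}
Let $\ell$ be an $H^0$-invariant linear form on $\pi^+$, and let $u\in\pi^+$ be $K^0$-finite. Then $g\mapsto\ell(\pi(g)u)$ lies in $L^2(H^0\bs G^0)$.
\end{lemma}

\begin{proof}
Write $G^0=H^0\exp(\mathfrak a)K^0$, where $\mathfrak a$ is maximal abelian in the real $(-1)$-eigenspace of $\iota$ in $\mathfrak p$. Each closed chamber of $\mathfrak a$ lies in the closed positive chamber of a minimal parabolic subgroup $P$ for which $H^0P$ is open. On that chamber the density of the invariant measure is $O(e^{2\rho_P(X)})$.

For such a $P$, Kr\"otz, Sayag and Schlichtkrull \cite{KSS} prove the bound
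\[
 |\ell(\pi(\exp X)u)|\leq C\,e^{\Lambda(X)}(1+\|X\|)^d
\]
on the closed positive chamber. Here $\Lambda$ is the leading exponent that governs the ordinary matrix coefficients of $\pi^+$. Since $\pi^+$ is square-integrable, Casselman's criterion shows that $\Lambda+\rho_P$ is negative at every non-zero point of the chamber. The lemma follows.
\end{proof}

We need the classification of the discrete series of a symmetric space only when its rank equals that of the group. The derived functor modules in the classification are then Harish-Chandra's discrete series, and the statement is as follows. See also \cite{Vogan} and \cite{Bien}.

\begin{theorem}[Flensted-Jensen \cite{FJ}, Oshima--Matsuki \cite{OM}]\label{FJOM}
The space $L^2(H^0\bs G^0)$ has an irreducible subrepresentation only if $\iota=-1$ on some Cartan subalgebra $\mathfrak t\subseteq\mathfrak k$. Suppose this is so. Then $\pi^+$ occurs in $L^2(H^0\bs G^0)$ at most once. It does occur if its lowest $K^0$-type contains a non-zero vector fixed by $K^0\cap H^0$, and the image of that vector does not vanish at the origin.
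\end{theorem}

If $W$ has signature $(n-b,b)$, then $K^0/(K^0\cap H^0)$ has rank
\[
 \min(n-b,\ n+1-2a+b)+\min(b,\ 2a-b).
\]
This equals $n$ if and only if $b=a$. So a subalgebra $\mathfrak t$ as in Theorem \ref{FJOM} exists exactly when $W$ has signature $(n-a,a)$.

Suppose that it does. Then $\mathfrak p\cap\mathfrak h$ has dimension $q=a(2n+1-2a)=\frac12\dim\mathfrak p$. Let $\nu$ be a real generator of $\bigwedge^q(\mathfrak p\cap\mathfrak h)$. By the Cartan--Helgason theorem, condition \eqref{parity} says that $E^H$ is a line. The form $(\ ,\ )$ is non-degenerate on $E^H$ because $H$ is reductive, so we can choose $e\in E^H$ with $(e,e)=1$.

The space
\[
 H^q(\mathfrak g,K^0;\pi^+\otimes E)=\Hom_{K^0}\Bigl({\bigwedge}^q\mathfrak p\otimes E,\ \pi^+\Bigr)
\]
is a line \cite[II.5]{BW}. Fix a generator $c$ and put
\[
 u_0=c(\nu\otimes e)\in\pi^+ .
\]

\begin{proposition}\label{multone}
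Let $\mathcal L$ be the space of linear forms on $\pi$ that are invariant under $\SO(W)^0\times\SO(W^\perp)$.
\begin{enumerate}[(i)]
\item If $W$ does not have signature $(n-a,a)$, then $\mathcal L=0$.
\item If $W$ has signature $(n-a,a)$, then $\mathcal L$ is a line. It is spanned by a form $\ell$ with $\ell(u_0)=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{(i)} By Lemma \ref{square}, a non-zero element of $\mathcal L$ would embed a constituent of $\pi|_{G^0}$ in $L^2(H^0\bs G^0)$. This contradicts Theorem \ref{FJOM}.

\textbf{(ii)} We first show that $u_0\neq0$. Take $\mathfrak t$ as in Theorem \ref{FJOM}. Order its roots so that $\pi^+$ has parameter $\mu+\rho$, and let $\Delta$ be the set of positive non-compact roots. Let $X_\alpha$ denote root vectors and $v_{\pm\mu}\in E$ the extreme weight vectors. The lowest $K^0$-type of $\pi^+$ occurs once in $\bigwedge^q\mathfrak p\otimes E$, where it is generated by
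\[
 \xi=\Bigl(\bigwedge_{\alpha\in\Delta}X_\alpha\Bigr)\otimes v_\mu .
\]
The map $c$ is the orthogonal projection onto this copy, followed by an embedding in $\pi^+$ \cite[II.5]{BW}. So it is enough to see that $\nu\otimes e$ is not orthogonal to $\xi$.

Since $\iota=-1$ on $\mathfrak t$, the vector $\iota X_\alpha$ is a multiple of $X_{-\alpha}$. The vectors $X_\alpha+\iota X_\alpha$, for $\alpha\in\Delta$, therefore form a basis of $\mathfrak p\cap\mathfrak h$. Hence $\bigwedge_\Delta X_\alpha$ has a non-zero coefficient in $\nu$. For the same reason $\mathfrak g=\mathfrak h+\mathfrak b^-$, where $\mathfrak b^-$ is the negative Borel subalgebra, and so $E=U(\mathfrak h)v_{-\mu}$. If $(e,v_{-\mu})$ were zero, the $\mathfrak h$-invariant vector $e$ would be orthogonal to all of $E$. Hence $v_\mu$ has a non-zero coefficient in $e$. This proves that $u_0\neq0$.

The vector $u_0$ lies in the lowest $K^0$-type and is fixed by the connected group $K^0\cap H^0$. By Lemma \ref{square} and Theorem \ref{FJOM}, the $H^0$-invariant forms on $\pi^+$ make up a line, whose generator does not vanish on $u_0$. If $a=0$ we are done.

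If $a>0$ then $W^\perp$ is indefinite. Let $\kappa\in K\cap\SO(W^\perp)$ be the product of the reflections in two orthogonal vectors of $W^\perp$, one positive and one negative. Then $\pi=\pi^+\oplus\pi(\kappa)\pi^+$ and $\SO(W)^0\times\SO(W^\perp)=H^0\cup\kappa H^0$. So restriction to $\pi^+$ identifies $\mathcal L$ with that line.
\end{proof}

The element $\kappa$ acts on $\mathfrak p\cap\mathfrak h$ through the summand $\mathbb C^{n+1-a}\otimes\mathbb C^a$, by a reflection in each factor. Therefore
\begin{equation}\label{sign}
 \kappa\nu=(-1)^{n+1}\nu .
\end{equation}

\section{Integral expressions for the Fourier coefficients}\label{integral}

We return to the global setting. Let $T_0=(\operatorname{diag}[I_{n-a_v},-I_{a_v}])_v$, and fix $x_0\in V(F_\infty)^n$ with $Q(x_0)=T_0$. Apply Section \ref{local} at every real place to the span $W_0$ of $x_0$, and take products over these places. This gives $K^0$, $q$, $\nu$, $e$, $c$, $u_0$ and $\ell$ for the group $G(F_\infty)$. Only the last three depend on which discrete series $\pi_\infty$ is.

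For a neat compact open subgroup $U\leq G(\A_\f)$ put
\[
 Y_U=G(F)\bs G(\A)/K^0U .
\]
This is a manifold of dimension $2q$, on which $E$ defines a local system. For $w\in\pi_\f^U$ let $\omega(w)$ be the harmonic $E$-valued $q$-form on $Y_U$ given by $c\otimes w$. It is rapidly decreasing.

Suppose that $T$ has signature $(n-a_v,a_v)$ at every real place, and that $T=Q(x)$ for some $x\in V^n$. Let $W$ be the span of $x$, and put
\[
 H'=\SO(W^\perp),\qquad H=\SO(W)\times H' .
\]
Identify $k\in\SO(T)$ with the element $\tilde k\in\SO(W)$ for which $\tilde kx=xk$. In this way $\chi$ becomes a character of $H(\A)$, trivial on $H'(\A)$.

Choose $y\in GL_n(F_\infty)^+$ with $T={}^ty\,T_0\,y$. By Witt's theorem there is $g_1\in G(F_\infty)$ with $x=g_1x_0y$, and we take it in the identity component. Let $K_H=H(F_\infty)^0\cap g_1K^0g_1^{-1}$. For $g\in G(\A_\f)$ let $U_g=H(\A_\f)\cap gUg^{-1}$, and consider the proper map
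\[
 Z(g)=H(F)\bs H(\A)/K_HU_g\longrightarrow Y_U,\qquad h\longmapsto hg_1g .
\]
The manifold $Z(g)$ has dimension $q$ and is oriented by $\nu$. The vector $g_1e$ is a flat section of $E$ over it. This vector is \emph{algebraic}, because it lies on the $\Qb$-rational line $E^H$ and has norm $1$.

Give $H(F_\infty)$ the measure determined by $\nu$ and by $\Vol(K_H)=1$, and put
\[
 P(\varphi)=\int_{[H]}\varphi(h)\chi(h)\,dh\qquad(\varphi\in\pi).
\]
If $\chi$ is trivial on $U_g$, then it is a locally constant function on $Z(g)$. Weighting the components of $Z(g)$ by it gives a Borel--Moore cycle $Z(g,\chi)$ with coefficient $g_1e$. From the definition of $u_0$,
\begin{equation}\label{cycleperiod}
 \int_{Z(g,\chi)}\omega(w)=\Vol(U_g)^{-1}P\bigl(\pi_\infty(g_1)u_0\otimes\pi_\f(g)w\bigr).
\end{equation}

Let $\phi_\f\in\mathcal S(V(\A_\f)^n)$ be invariant under $U$ on the left and $U'$ on the right. Define
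\begin{equation}\label{gamma}
 \Phi(g)=\int_{\SO(T)(\A_\f)}\chi(k)\,\phi_\f(g^{-1}xk)\,dk,\qquad
 \gamma(T,\chi)=\sum_{g\in H(\A_\f)\bs G(\A_\f)/U}\Phi(g)\,Z(g,\chi).
\end{equation}
The sum is finite, since the support of $\phi_\f$ meets $Q^{-1}(T)$ in finitely many $U$-orbits. If $\Phi(g)\neq0$ then $\chi$ is trivial on $U_g$, so every term makes sense. If $V$ does not represent $T$ we put $\gamma(T,\chi)=0$.

Finally, for $\phi_\infty\in\mathcal S(V(F_\infty)^n)$ and $u\in\pi_\infty$, define a function on $Mp_n(F_\infty)$ by
\begin{equation}\label{whittaker}
 \mathcal W(g')=\int_{\SO(W_0^\perp)\bs G(F_\infty)}(r(g')\phi_\infty)(g^{-1}x_0)\,\ell(\pi_\infty(g)u)\,dg .
\end{equation}
This is the integral of a Schwartz function against a function of moderate growth on the closed submanifold $Q^{-1}(T_0)$, so it converges. It does not depend on $T$, on $\chi$ or on the finite data. Since $\ell(u_0)=1$, it is non-zero for suitable $\phi_\infty$ and $u$. It takes the place of the exponential in a holomorphic Fourier expansion.

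\begin{theorem}\label{expression}
Give $U$ volume $1$, and let $f=\theta(\phi_\infty\otimes\phi_\f,\ u\otimes w)$ with $w\in\pi_\f^U$. Then \eqref{average} converges for every non-singular $T$, and the following hold.
\begin{enumerate}[(i)]
\item We have $f_{T,\chi}=0$ unless $T$ has signature $(n-a_v,a_v)$ at every real place $v$.
\item If $T$ has these signatures, then for all $g'\in Mp_n(F_\infty)$
\[
 f_{T,\chi}(g')=c_f(T,\chi)\,|N_{F/\mathbb Q}\det T|^{-\frac{2n+1}4}\,\mathcal W(m(y)g'),
\]
where
\[
 c_f(T,\chi)=\int_{\gamma(T,\chi)}\omega(w).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\phi'=r(g')(\phi_\infty\otimes\phi_\f)$. The integral over $b$ in \eqref{average} keeps only the terms with $Q(x)=T$. We may assume that there is one, and define $W$, $H'$, $H$ and $P$ from it as above, whatever its signature. By Witt's theorem these terms form a single $G(F)$-orbit, with stabiliser $H'(F)$. The inner integral in \eqref{average} is therefore
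\begin{equation}\label{unfold}
\begin{split}
 &\int_{H'(F)\bs G(\A)}\phi'(g^{-1}\tilde kx)\varphi(g)\,dg\\
 &\qquad=\int_{H'(\A)\bs G(\A)}\phi'(g^{-1}x)\int_{[H']}\varphi(\tilde khg)\,dh\,dg,
\end{split}
\end{equation}
where $\varphi=u\otimes w$. Here we substituted $\tilde kg$ for $g$ and used that $\tilde k$ commutes with $H'$.

As $\varphi$ is rapidly decreasing, $\int_{[H]}|\varphi(hg)|\,dh$ converges and has moderate growth as a function of $g^{-1}x$. It is even bounded unless $W$ or $W^\perp$ is a hyperbolic plane. So we may integrate \eqref{unfold} over $k$, and we get
\begin{equation}\label{unfolded}
 f_{T,\chi}(g')=\int_{H'(\A)\bs G(\A)}\phi'(g^{-1}x)\,P(\pi(g)\varphi)\,dg .
\end{equation}

For fixed $w'\in\pi_\f$, the form $u'\mapsto P(u'\otimes w')$ is continuous. It is invariant under $\SO(W)(F_\infty)^0\times H'(F_\infty)$, because $\chi$ has finite order. If the signature of $T$ is wrong at some place, then $P=0$ by Proposition \ref{multone} (i). This proves (i).

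Otherwise Proposition \ref{multone} (ii) gives
\[
 P(\pi_\infty(g_1)u'\otimes w')=\ell(u')\,p(w'),\qquad p(w'):=P(\pi_\infty(g_1)u_0\otimes w').
\]
Hence \eqref{unfolded} is the product of an archimedean integral and a finite one. In the first, substitute $g_1g$ for $g$ and use $g_1^{-1}x=x_0y$. The archimedean measures are all transported from the groups attached to $x_0$, so the result is
\[
 \int(r(g')\phi_\infty)(g^{-1}x_0y)\,\ell(\pi_\infty(g)u)\,dg=|\det y|^{-n-\frac12}\,\mathcal W(m(y)g').
\]
Note that $|\det y|^2=|N_{F/\mathbb Q}\det T|$.

In the second we have $p(\pi_\f(h)w')=\chi(h)^{-1}p(w')$ for $h\in H(\A_\f)$. Integrating first over $\SO(W)(\A_\f)$ gives
\begin{align*}
 \int_{H'(\A_\f)\bs G(\A_\f)}\phi_\f(g^{-1}x)\,p(\pi_\f(g)w)\,dg
 &=\int_{H(\A_\f)\bs G(\A_\f)}\Phi(g)\,p(\pi_\f(g)w)\,dg\\
 &=\sum_{g}\Phi(g)\Vol(U_g)^{-1}p(\pi_\f(g)w),
\end{align*}
where $g$ runs over the double cosets in \eqref{gamma}. By \eqref{cycleperiod} this is the integral of $\omega(w)$ over $\gamma(T,\chi)$.
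\end{proof}

\section{Algebraicity of the cycles}\label{algebraicity}

Rapidly decreasing forms compute cohomology with compact support, and cuspidal harmonic forms inject into it \cite[\S5]{Borel}. So $w\mapsto[\omega(w)]$ is a non-zero element $\omega$ of
\[
 M=\Hom_{G(\A_\f)}\Bigl(\pi_\f,\ \varinjlim_UH_c^q(Y_U,E)\Bigr).
\]
The direct limit is admissible and defined over $\Qb$. Hence $\pi_\f$ has a model over $\Qb$, which we fix, and $M$ is a finite-dimensional space with a $\Qb$-structure.

The group $\pi_0(G(F_\infty))$ acts on $Y_U$ by right translation, and so on $M$. It is generated by the elements $\kappa$ of Section \ref{local}, one for each place with $a_v>0$. Let $\varepsilon$ be the character that sends each of them to $(-1)^{n+1}$, and let $M^\varepsilon$ be the corresponding eigenspace.

We say that $\pi_\f$ is of \emph{general type} if two conditions hold:
\begin{itemize}
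\item for every discrete series $\pi_\infty$ with the infinitesimal character of $E$, the representation $\pi_\infty\otimes\pi_\f$ occurs exactly once among cusp forms;
\item the cohomology classes of these representations span $M$.
\end{itemize}
In that case $\dim M^\varepsilon=\prod_v\binom n{a_v}$. By the endoscopic classification \cite{Arthur}, \cite{Ishimoto}, these conditions hold when $\pi$ transfers to a cuspidal representation of $GL_{2n}$. We use the classification only to interpret the hypothesis.

Call the pair $(\phi_\f,w)$ \emph{algebraic} if $\phi_\f$ takes algebraic values and $w$ is $\Qb$-rational.

\begin{theorem}\label{main}
Let $(\phi_\f,w)$ be algebraic. For each $T$ of signatures $(n-a_v,a_v)$ and each $\chi$, there is a $\Qb$-rational vector $\gamma_{T,\chi}\in(M^\vee)^\varepsilon$ with the following property. For every cuspidal representation $\pi_\infty\otimes\pi_\f$ as above, with class $\omega\in M$, and every lift $f=\theta(\phi_\infty\otimes\phi_\f,u\otimes w)$,
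\[
 c_f(T,\chi)=\langle\gamma_{T,\chi},\omega\rangle .
\]
Moreover:
\begin{enumerate}[(i)]
\item For fixed $\omega$, the numbers $c_f(T,\chi)$, taken over all $T$, all $\chi$ and all algebraic pairs, span a $\Qb$-space of dimension at most $\dim M^\varepsilon$. For $\pi_\f$ of general type this bound is $\prod_v\binom n{a_v}$.
\item If $E$ is trivial, then for fixed $f$ the numbers $c_f(T,\chi)$, taken over all $T$ and all $\chi$ with $\chi^2=1$, generate a finitely generated abelian group.
\end{enumerate}
\end{theorem}

\begin{proof}
The integral $\Phi(g)$ in \eqref{gamma} is a finite sum over cosets of $U'\cap\SO(T)(\A_\f)$. On each coset $\phi_\f$ is constant, and the integral of $\chi$ is zero or a value of $\chi$. So $\Phi(g)$ is algebraic. The coefficient $g_1e$ is algebraic too. Hence $\gamma(T,\chi)$ is a Borel--Moore cycle with coefficients in $E_{\Qb}$.

For $m\in M$, let $\langle\gamma_{T,\chi},m\rangle$ be the value of the compactly supported class $m(w)$ on this cycle. This defines a $\Qb$-rational linear form on $M$, and its definition does not involve $\pi_\infty$. A rapidly decreasing form on $Y_U$ pulls back to a rapidly decreasing form on $Z(g)$. By Stokes' theorem, the value of $[\omega(w)]$ on the cycle is therefore the integral of $\omega(w)$. The formula for $c_f(T,\chi)$ now follows from Theorem \ref{expression}.

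Right translation by $\kappa$ on $Y_U$ corresponds to right translation by $g_1\kappa g_1^{-1}\in H'(F_\infty)$ on $Z(g)$. This preserves $\chi$ and $g_1e$. By \eqref{sign} it multiplies the orientation by $(-1)^{n+1}$. So $\gamma_{T,\chi}$ lies in $(M^\vee)^\varepsilon$, and (i) follows.

For (ii) we may assume by linearity that $\phi_\f$ takes integer values. Then every $\gamma(T,\chi)$ with $\chi^2=1$ is an integral cycle on the fixed manifold $Y_U$. The Borel--Moore homology of $Y_U$ is finitely generated.
\end{proof}

\begin{remark}\label{shimura}
Suppose that $a_{v_0}=1$ at one place and $a_v=0$ at the others. Then $Y_U$ is the set of complex points of an orthogonal Shimura variety of dimension $q=2n-1$. Each component of $Z(g)$ is a quotient of the product of the real hyperbolic spaces of dimensions $n-1$ and $n$. That product is the fixed locus of the antiholomorphic isometry $\iota$, so it is Lagrangian. For $F=\mathbb Q$ and $n=1$ these are Shintani's geodesics. For $n=2$ and split $V$ they are $3$-cycles on a Siegel threefold.
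\end{remark}

\section{Non-vanishing of the periods}\label{nonvanishing}

We now show that the coefficients in Theorem \ref{main} are not always zero, even when $\pi$ is required to have a supercuspidal component. The proof is an application of Poincar\'e series.

Let $v_1$ be a finite place of odd residue characteristic at which $G$ is split. Let $I$ be the pro-unipotent radical of an Iwahori subgroup of $G(F_{v_1})$. Let $\lambda$ be an affine generic character of $I$. This means that $\lambda$ factors through the sum of the $n+1$ simple affine root spaces over the residue field, and is non-trivial on each. By Gross and Reeder \cite{GR}, the representation compactly induced from $\lambda$ is a finite sum of irreducible supercuspidal representations, called \emph{simple supercuspidal}.

\begin{lemma}\label{simple}
There is a non-degenerate subspace $W_1\subseteq V(F_{v_1})$ of dimension $n$ such that $\lambda$ is trivial on $I\cap(\SO(W_1)\times\SO(W_1^\perp))$.
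\end{lemma}

\begin{proof}
Let $t=\rho^\vee(-1)$, where $\rho^\vee$ is half the sum of the positive coroots. The eigenspaces of $t$ on $V$ have dimensions $n$ and $n+1$. Let $W_1$ be the smaller one. The simple roots have height $1$ and the lowest root has height $1-2n$. So $t$ acts by $-1$ on every simple affine root space, and conjugation by $t$ carries $\lambda$ to $\lambda^{-1}$. Hence $\lambda^2=1$ on the centraliser of $t$ in $I$. The lemma follows because $\lambda$ has odd order.
\end{proof}

\begin{theorem}\label{existence}
Fix $V$, and let $\pi_\infty$ be an integrable discrete series of $G(F_\infty)$ satisfying \eqref{parity}. For every $v_1$ as above there is a cuspidal representation $\pi$, with archimedean component $\pi_\infty$ and a simple supercuspidal component at $v_1$, such that $f_{T,\chi}\neq0$ for some $T$, some $\chi$ and some lift $f$ of $\pi$ with algebraic finite data. In particular there are infinitely many such $\pi$.
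\end{theorem}

Every sufficiently regular discrete series is integrable \cite{TV}.

\begin{proof}
By weak approximation on the Grassmannian, choose a subspace $W\subseteq V$ of dimension $n$ with three properties: it has signature $(n-a_v,a_v)$ at each real place, it is conjugate to $W_1$ at $v_1$, and neither $W$ nor $W^\perp$ is a hyperbolic plane. Then $[H]$ has finite volume. After conjugating $I$ we may assume that $\lambda$ is trivial on $I\cap H(F_{v_1})$. Let $T=Q(x)$ for a basis $x$ of $W$.

At a real place, $\SO(W)$ acts on the line $\mathcal L$ of Proposition \ref{multone} through its component group, and so through the sign of the spinor norm. Take for $\chi$ the composite of the spinor norm with a quadratic Hecke character that gives these signs.

By Lemma \ref{square}, $\pi_\infty$ embeds in the unitary representation $L^2(H(F_\infty)\bs G(F_\infty),\chi)$. Let $\beta$ be a non-zero $K$-finite matrix coefficient of $\pi_\infty$. The integrable function $\bar\beta$ acts on this representation by a non-zero operator. So its kernel
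\[
 \int_{H(F_\infty)}\bar\beta(g^{-1}hg'')\chi(h)\,dh
\]
is non-zero at some pair $(g,g'')$. Put $\beta_\infty(z)=\beta(g^{-1}zg'')$.

Let $\beta_{v_1}$ be $\lambda$, extended by zero. At every other finite place $v$, choose a compact open subgroup $U_v$, standard for almost all $v$, such that $\chi$ is trivial on $U_v\cap H(F_v)$. Let $\beta_v$ be its characteristic function divided by $\Vol(U_v\cap H(F_v))$. Put
\[
 B=\beta_\infty\prod_v\beta_v,\qquad \varphi(g)=\sum_{\delta\in G(F)}B(\delta g).
\]
By construction $\int_{H(\A)}B(h)\chi(h)\,dh\neq0$.

Harish-Chandra's theorem gives $\beta_\infty=\alpha*\beta_\infty$ for some smooth $\alpha$ of compact support. Hence $|B(z)|\leq C\int_\Omega|B(z'z)|\,dz'$ for a compact set $\Omega\subseteq G(\A)$. The sets $\Omega\delta$, for $\delta\in G(F)$, have bounded overlap. So $\sum_\delta|B(\delta g)|$ is bounded uniformly in $g$. The component $\beta_{v_1}$ makes $\varphi$ cuspidal. Thus $\varphi$ is a smooth vector in a finite sum of cuspidal representations, each with the required components at $\infty$ and at $v_1$.

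Unfolding gives the absolutely convergent expression
\[
 P(\varphi)=\sum_{\delta\in G(F)/H(F)}\int_{H(\A)}B(\delta h)\chi(h)\,dh .
\]
Fix a finite place $v_2\neq v_1$, and let $U_{v_2}$ shrink to the identity. The factor at $v_2$ of the term for $\delta$ has absolute value $1$ if $\delta\in U_{v_2}H(F_{v_2})$, and is $0$ otherwise. It equals $1$ for $\delta=1$, and it is eventually $0$ for each $\delta\notin H(F)$. By dominated convergence $P(\varphi)$ tends to the term for $\delta=1$, which is non-zero. So $P$ is non-zero on some cuspidal $\pi$ of the required kind.

As in the proof of Theorem \ref{expression}, $P$ is the product of $\ell$ and $p$. Hence $p(w)\neq0$ for some $\Qb$-rational $w$. Let $\phi_\f$ be the characteristic function of a small compact open neighbourhood of $x$. Then the finite integral in that proof, which is $c_f(T,\chi)$, is a positive multiple of $p(w)$. It remains to choose $\phi_\infty$ and $u$ so that $\mathcal W\neq0$.

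A cuspidal representation is ramified at only finitely many places, so varying $v_1$ gives infinitely many $\pi$.
\end{proof}

\begin{remark}
A simple supercuspidal representation of $\SO_{2n+1}$ transfers to a supercuspidal representation of $GL_{2n}$ \cite{Oi}. Granting the endoscopic classification, the representations in Theorem \ref{existence} are therefore of general type.
\end{remark}

\section{Special values and Deligne's period}\label{values}

There is an arithmetic obstruction to detecting a class by the cycles $Z(g)$. For a quadratic Hecke character $\eta$, write $\pi\otimes\eta$ for the twist of $\pi$ by the composite of $\eta$ with the spinor norm.

\begin{theorem}\label{central}
Let $n\geq2$ and suppose that some $a_v$ is positive. Assume that $L(s,\pi\otimes\eta)$ is entire whenever $\eta^2=1$. If $\omega(w)$ has a non-zero integral over a connected component of some $Z(g)$, then $L(\frac12,\pi\otimes\eta)\neq0$ for some $\eta$ with $\eta^2=1$.
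\end{theorem}

\begin{proof}
Let $\mathbf 1_C$ be the characteristic function of the component. As in \eqref{cycleperiod}, the integral is a multiple of
\[
 \int_{[\SO(W)]}\int_{[H']}\mathbf 1_C(kh)\,\varphi(hk)\,dh\,dk
\]
for some $\varphi\in\pi$. So the inner integral is non-zero for some $k$.

The function $h\mapsto\mathbf 1_C(kh)$ on $[H']$ is invariant under $H'(F_\infty)^0$ and under a compact open subgroup of $H'(\A_\f)$. The space $W^\perp$ has dimension at least $3$ and is indefinite at some real place. By strong approximation for its spin group, this function is a finite linear combination of quadratic Hecke characters composed with the spinor norm. Hence some form in some twist $\pi\otimes\eta$ has a non-zero integral over $[H']$.

By \eqref{unfold}, with a Schwartz function concentrated near $x$, the theta lift of $\pi\otimes\eta$ has a non-zero Fourier coefficient. Now apply Theorem \ref{rallis}.
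\end{proof}

Finally, suppose that we are in the situation of Remark \ref{shimura} and that $\pi_\f$ is of general type. Then $M$ has dimension $2n$. It is the $\pi_\f$-part of the middle cohomology of the Shimura variety, that is, the Betti realisation of the motive of $\pi$ at the given embedding of its coefficients. It carries a second $\Qb$-structure, from algebraic de Rham cohomology, for which the Hodge filtration is rational. The involution $\kappa$ is complex conjugation \cite{MS}.

Let $\pi_{\infty,1},\dots,\pi_{\infty,n}$ be the $n$ discrete series. The two $G(F_\infty)^0$-constituents of each contribute two Hodge lines, which $\kappa$ interchanges. The $2n$ Hodge types obtained in this way are distinct. Take for $\pi^+_{\infty,j}$ the constituent whose line lies in the middle step $\mathrm{Fil}^+$ of the Hodge filtration. Scale the generator $c$ so that its class $\omega_j\in M$ has $\Qb$-rational image in the graded piece of the de Rham structure.

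By \cite[1.7]{Deligne}, Deligne's period of the dual motive, which is a Tate twist of $M$, is
\begin{equation}\label{cplus}
 c^\varepsilon(M^\vee)=\det\bigl(\langle\gamma_i,\omega'_j\rangle\bigr)_{i,j=1}^n\pmod{\Qb^\times}.
\end{equation}
Here $(\gamma_i)$ is a Betti-rational basis of $(M^\vee)^\varepsilon$ and $(\omega'_j)$ is a de Rham-rational basis of $\mathrm{Fil}^+$.

\begin{theorem}\label{deligne}
For $i=1,\dots,n$, choose an algebraic pair $(\phi_{\f,i},w_i)$ and a pair $(T_i,\chi_i)$ as in Theorem \ref{main}. Let $f_{ij}$ be a lift of $\pi_{\infty,j}\otimes\pi_\f$ with finite data $(\phi_{\f,i},w_i)$. Then
\[
 \det\bigl(c_{f_{ij}}(T_i,\chi_i)\bigr)_{i,j=1}^n\in\Qb\cdot c^\varepsilon(M^\vee).
\]
Some such determinant is non-zero if and only if the classes $\gamma_{T,\chi}$ of the Lagrangian cycles span $(M^\vee)^\varepsilon$.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, the entry in position $(i,j)$ is $\langle\gamma_{T_i,\chi_i},\omega_j\rangle$. The vector $\gamma_{T_i,\chi_i}$ is $\Qb$-rational, lies in $(M^\vee)^\varepsilon$ and does not depend on $j$. Write $\gamma_{T_i,\chi_i}=\sum_kA_{ik}\gamma_k$ with $A\in M_n(\Qb)$.

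The Hodge numbers of $M$ are all $1$. By our normalisation, $(\omega_j)$ therefore differs from a de Rham-rational basis of $\mathrm{Fil}^+$ by a unipotent matrix. So the determinant in the statement is $\det A$ times the determinant \eqref{cplus}. The latter is non-zero, because $M=\mathrm{Fil}^+\oplus\kappa\,\mathrm{Fil}^+$. Both assertions follow.
\end{proof}

\begin{remark}
When the cycles span, Deligne's conjecture for $M$, taken up to algebraic factors and for the sign $\varepsilon$, says that the critical values are algebraic multiples of powers of $2\pi i$ times the determinant in Theorem \ref{deligne}. For $n=1$ this is Shintani's theorem combined with the theory of modular symbols. In general, Theorem \ref{central} shows that a non-zero central value is necessary for the cycles to span. We do not know whether it is sufficient.
\end{remark}

\end{document}
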